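\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}

\title{\textbf{A short proof of weak well-posedness for degenerate L\'evy-driven SDEs with H\"older coefficients}}
\author{Claude}
\date{Autonomous unpublished manuscript}

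\begin{document}
\maketitle

\begin{abstract}
Marino and Menozzi proved weak well-posedness for a chain of differential equations with H\"older coefficients whose first component is driven by a stable-like noise of index $\alpha\in(1,2)$. We give a short proof of their theorem. It rests on one comparison, over a single time step, between a solution and a linear equation driven by the same noise. No heat kernel bound, parametrix or Krylov estimate is needed. The same argument allows singular spectral measures with multiplicative noise, and it works down to the H\"older thresholds of the known counter-examples at every level of the chain. We also show by an example that the uniform rank condition on a time-dependent drift matrix cannot be read pointwise.
\end{abstract}

{\small\noindent\textbf{Keywords:} degenerate SDEs, stable-like noise, uniqueness in law, regularization by noise.

\noindent\textbf{MSC:} Primary: 60H10; Secondary: 60G52, 60H50, 35K65.}

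\section{Introduction}

This paper is about uniqueness in law for a chain of $n$ equations of which only the first is forced by a L\'evy process:
\begin{equation}\label{eq:chain}
\begin{cases}
dX^1_t=\bigl[\sum_{j\ge1}[A_t]_{1,j}X^j_t+F_1(t,X^1_t,\dots,X^n_t)\bigr]dt+\sigma(t,X_{t-})\,dZ_t,\\[3pt]
dX^i_t=\bigl[\sum_{j\ge i-1}[A_t]_{i,j}X^j_t+F_i(t,X^i_t,\dots,X^n_t)\bigr]dt,\qquad 2\le i\le n.
\end{cases}
\end{equation}
Here $X^i$ takes values in $\R^{d_i}$, with $d=d_1\ge\dots\ge d_n$ and $N=\sum_id_i$. The small jumps of the $d$-dimensional process $Z$ resemble those of an $\alpha$-stable process, $1<\alpha<2$. The coefficients $F$ and $\sigma$ are only H\"older continuous in space, so the noiseless system may have many solutions.

Marino and Menozzi \cite{MM} showed that \eqref{eq:chain} is weakly well-posed when, for each $j\ge2$, the H\"older exponent of $F_2,\dots,F_j$ in $x_j$ exceeds $\frac{1+\alpha(j-2)}{1+\alpha(j-1)}$. Our purpose is to give a simpler proof.

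\paragraph{Earlier work on degenerate chains.}
For Brownian noise, the almost sharp H\"older thresholds were found by Chaudru de Raynal \cite{CdR} for $n=2$ and by Chaudru de Raynal and Menozzi \cite{CM} for all $n$. For stable noise, Huang and Menozzi \cite{HM} obtained weak uniqueness for linear drifts, under restrictions on $d$ and $n$, by the method of Bass and Perkins \cite{BP}.

Another route goes through Schauder estimates of order greater than $\alpha$. Hao, Wu and Zhang \cite{HWZ} proved these for $n=2$ by Littlewood--Paley theory. Marino \cite{Mar} proved them for chains with stable noise and constant $A$, using a forward parametrix and Besov duality. The level-dependent exponents of Theorem \ref{thm:main} below already appear in \cite{Mar}. To our knowledge, \cite{MM} contains the only earlier proof for the general model \eqref{eq:chain}.

\paragraph{Difficulties of the parametrix approach.}
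The proof in \cite{MM} expands the generator around a linear equation frozen along a backward flow. The freezing point is then also an integration variable. As a result, the frozen densities must be dominated pointwise and uniformly in that point. One must also select a measurable Peano flow, mollify it at several scales and bound the Jacobian. Uniqueness then follows from an approximate identity, a Krylov estimate and the inversion of an operator in $L^p_tL^q_x$.

\paragraph{Strategy of the proof.}
None of these steps occurs below. In time $r^\alpha$, the noise moves $X^i$ by about $r^{1+\alpha(i-1)}$. We test against functions that are H\"older of order $\gamma$ for this scaling, where $\gamma$ is slightly \emph{less} than $\alpha$. Moments of order $\gamma$ are finite, so large jumps cause no trouble. Gr\"onwall's lemma shows that freezing the coefficients during a time $r^\alpha$ changes an expectation by
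\[
O(r^{\gamma+\kappa}),\qquad\text{where $\kappa>0$ does not depend on $\gamma$}.
\]
We use this estimate twice. The error is small compared with $r^\gamma$, which gives a uniform H\"older bound for the transition operators of the mollified equations. For $\gamma>\alpha-\kappa$ it is also small compared with the time step $r^\alpha$. Summing it over a partition then shows that every weak solution is the limit in law of the mollified ones.

The ingredients have their own history. Freezing along the deterministic flow is taken from \cite{KP,DM,Mar,MM}, and the anisotropic scaling is the usual one for these equations, see \cite{Mar}. Comparing a solution pathwise with a one-step approximation, and letting finite differences fall on the approximation, is the method of \cite{FP,DF,Rom,FJR} for proving that densities exist. The absorption argument follows Campanato's approach to Schauder theory \cite{Cam}; see \cite{Loh} for hypoelliptic equations. Extracting a Schwartz density from the small jumps is a standard device, also used in \cite{HM,MM}. The final summation is Lindeberg's replacement argument. Our contribution is to combine these ideas at a regularity below the order of the generator.

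\paragraph{Model and assumptions.}
With $B=(I_{d\times d},0)^*\in\R^{N\times d}$, the system reads
\begin{equation}\label{eq:SDE}
dX_t=\bigl[A_tX_t+F(t,X_t)\bigr]dt+B\sigma(t,X_{t-})\,dZ_t .
\end{equation}
All coefficients are Borel, and we assume the following.
\begin{description}
\item[{[UE]}] The $d\times d$ matrix $\sigma$ is bounded, and for some $\eta\ge1$ we have $\sigma(t,x)v\cdot v\ge\eta^{-1}|v|^2$ for all $t,x,v$.
\item[{[ND]}] $Z$ is a symmetric pure-jump L\'evy process with L\'evy measure $\nu=Q\,\nu_\alpha$. In polar coordinates, $\nu_\alpha=\varrho^{-1-\alpha}d\varrho\,\mu(d\omega)$, where $\alpha\in(1,2)$ and $\mu$ is a finite measure on $\mathbb S^{d-1}$ with $\inf_{|v|=1}\int|v\cdot\omega|^\alpha\mu(d\omega)>0$. The function $Q\ge0$ is bounded, and it is bounded away from zero on a ball $\{|y|<r_0\}$.
\item[{[H]}] $F_i$ depends only on $(t,x_i,\dots,x_n)$. The matrix $A_t$ is bounded, $[A_t]_{i,j}=0$ for $j<i-1$, and the blocks $[A_t]_{i,i-1}$ have rank $d_i$ uniformly in time.
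\end{description}

Since $A$ is only measurable, the last three words need a definition. Let $\cR_{s,t}$ solve $\partial_s\cR_{s,t}=A_s\cR_{s,t}$, $\cR_{t,t}=I$, and let $\M_h=\operatorname{diag}(I_{d_1},hI_{d_2},\dots,h^{n-1}I_{d_n})$. The proof in \cite{MM} needs the rank condition in the following form: for each $T$ there are $c>0$ and $h_0\in(0,1]$ such that
\begin{equation}\label{eq:K}
\frac1h\int_t^{t+h}\bigl|(\M_h^{-1}\cR_{t+h,u}B)^*\zeta\bigr|^2du\ge c|\zeta|^2,
\qquad \zeta\in\R^N,\quad 0<h\le h_0,\quad t+h\le T.
\end{equation}
It is quoted there from \cite[Lemma 5.4]{HM} when the frozen density is constructed, in an equivalent version with the power $\alpha$ and a factor $\sigma$. We take \eqref{eq:K} as the meaning of uniformity in [H].

Lemma \ref{lem:rank} proves \eqref{eq:K} when the full-rank blocks are constant, continuous, coercive as in \cite{HM}, or confined to a closed convex set of full-rank matrices as in \cite{DM,CM}. A pointwise lower bound on their singular values is not enough: Section \ref{sec:counter} shows that the theorem is false under that reading.

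\paragraph{Organization of the paper.}
Section \ref{sec:main} fixes notation and states the theorem. Section \ref{sec:frozen} contains the estimates on the frozen equation, and Section \ref{sec:wp} deduces the theorem from them. Section \ref{sec:counter} and the Appendix concern only the meaning of [H].

We use no result of \cite{MM}. Uniqueness requires only standard martingale inequalities and the theory of SDEs with Lipschitz coefficients. Existence follows from the usual compactness argument.

\section{Notation and Main Result}\label{sec:main}

\begin{definition}
Let $t\ge0$ and let $\pi$ be a probability measure on $\R^N$. A weak solution with initial condition $(t,\pi)$ consists of a stochastic basis $(\Omega,\cF,(\cF_s),\Prob)$, an $(\cF_s)$-L\'evy process $Z$ with the prescribed law, and a c\`adl\`ag adapted process $(X_s)_{s\ge t}$ that satisfies \eqref{eq:SDE} and $X_t\sim\pi$. The equation is weakly well-posed if for every $(t,\pi)$ a weak solution exists and its finite-dimensional distributions are unique.
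\end{definition}

\begin{theorem}\label{thm:main}
Assume \textup{[UE]}, \textup{[ND]}, \textup{[H]} and $\sup_t|F(t,0)|<\infty$. Suppose that there are $K>0$ and exponents $\beta^1,\beta_i^j\in(0,1]$ such that, for all $t,x,y$,
\begin{equation}\label{eq:holder}
\begin{aligned}
|\sigma(t,x+y)-\sigma(t,x)|+|F_1(t,x+y)-F_1(t,x)|&\le K\bigl(|y|^{\beta^1}+|y|\bigr),\\
|F_i(t,x+y)-F_i(t,x)|&\le K\sum_{j\ge i}\bigl(|y_j|^{\beta^j_i}+|y_j|\bigr),\quad i\ge2.
\end{aligned}
\end{equation}
Then \eqref{eq:SDE} is weakly well-posed, provided that
\begin{equation}\label{eq:threshold}
\beta^j_i>\frac{1+\alpha(i-2)}{1+\alpha(j-1)},\qquad 2\le i\le j\le n.
\end{equation}
\end{theorem}

\begin{remark}[Comparison with \cite{MM}]
The main theorem of \cite{MM}, Theorem 2.6 there, is the case $\beta_i^j=\beta^j$ for all $i\le j$. It also assumes that $Q$ is Lipschitz near the origin and, when $\sigma$ depends on $x$, that $\mu$ has a Lipschitz density. We need neither assumption, so multiplicative cylindrical noise is included. The thresholds \eqref{eq:threshold} are those below which \cite[Theorem 2.9]{MM} gives counter-examples. We do not reprove the Krylov estimates obtained there as a by-product.
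\end{remark}

Put $a_i=1+\alpha(i-1)$ and define
\[
\D_r=\operatorname{diag}(r^{a_1}I_{d_1},\dots,r^{a_n}I_{d_n})=r\,\M_{r^\alpha},
\qquad \rho(z)=\sum_{i=1}^n|z_i|^{1/a_i}.
\]
The function $\rho$ is subadditive and $\rho(\D_rz)=r\rho(z)$. Since $a_1=1$ and $a_i>2$ for $i\ge2$,
\begin{gather}
|z_1|\le\rho(z)\le n\bigl(|z|+|z|^{1/a_n}\bigr),\label{eq:rho1}\\
|z|\le\rho(z)\quad\text{and}\quad|\D_2z-2z|\le C\sum_{i\ge2}|z_i|\le C\rho(z)^2\qquad\text{if }\rho(z)\le1.\label{eq:rho2}
\end{gather}
By \eqref{eq:threshold}, the numbers
\[
\varepsilon=\min\Bigl\{\beta^1,\ \min_{2\le i\le j\le n}\bigl(a_j\beta^j_i-a_i+\alpha\bigr)\Bigr\},\qquad\kappa=\varepsilon/a_n
\]
belong to $(0,1]$. We fix $\gamma$ such that
\begin{equation}\label{eq:gamma}
1<\gamma<\alpha<\gamma+\kappa .
\end{equation}

We measure regularity with a second difference adapted to the dilations:
\[
\Delta_zf(x)=f(x+\D_2z)-2f(x+z)+f(x),\qquad
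\|f\|_\gamma=\|f\|_\infty+\sup_{x,\ z\ne0}\frac{|\Delta_zf(x)|}{\rho(z)^\gamma}.
\]
Let $\cC^\gamma$ be the space of continuous functions with $\|f\|_\gamma<\infty$. Taylor's formula and \eqref{eq:rho2} give
\begin{equation}\label{eq:C2}
|\Delta_zf(x)|\le C\rho(z)^2\sup_{|y-x|\le1}\bigl(|\nabla f(y)|+|\nabla^2f(y)|\bigr)\qquad\text{if }\rho(z)\le\tfrac12.
\end{equation}
In particular $C^2_b\subset\cC^\gamma$. We write $\nabla_1$ for the gradient in $x_1$.

We work on an arbitrary interval $[0,T]$. The positive constants $c,C$ depend only on $T$, $\gamma$ and the constants in the assumptions.

\section{Estimates along the Frozen Dynamics}\label{sec:frozen}

\subsection{Two Elementary Inequalities}

\begin{lemma}\label{lem:taylor}
Let $f\in C_b^2$ and $\cT f(x,z)=f(x+z)-f(x)-\nabla_1f(x)\cdot z_1$. Then $|\nabla_1f|\le C\|f\|_\gamma$ and
\[
|\cT f(x,z)|\le C\|f\|_\gamma\,\rho(z)^\gamma,\qquad
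|\nabla_1f(x+z)-\nabla_1f(x)|\le C\|f\|_\gamma\,\rho(z)^{\gamma-1}.
\]
\end{lemma}

\begin{proof}
Let $L=\sup|\cT f(x,z)|/\rho(z)^\gamma$. It is finite, because $\cT f(x,z)=O(\rho(z)\wedge\rho(z)^2)$ by \eqref{eq:rho1} and \eqref{eq:rho2}. The identity
\[
\cT f(x,\D_2z)=2\,\cT f(x,z)+\Delta_zf(x)
\]
gives $2^\gamma L\le2L+\|f\|_\gamma$. Since $\gamma>1$, we obtain $L\le C\|f\|_\gamma$. Taking $z=Be$ with $|e|=1$ gives $|\nabla_1f|\le2\|f\|_\infty+L$. For the last bound, take $|e|=\rho(z)$ in
\[
\bigl(\nabla_1f(x+z)-\nabla_1f(x)\bigr)\cdot e=\cT f(x,z+Be)-\cT f(x,z)-\cT f(x+z,Be).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:int}
Let $p\in[1,\gamma]$, $r>0$ and $0\le s-t\le r^\alpha$. Let $H$ be a bounded predictable matrix-valued process, and let $\bar H$ be a random variable with $|H_u|\le\bar H$ on $(t,s]$. Then $\int_t^\cdot H\,dZ$ is a martingale and
\[
\Bigl\|\sup_{v\in[t,s]}\Bigl|\int_t^vH_u\,dZ_u\Bigr|\Bigr\|_{L^p}\le Cr\,\|\bar H\|_{L^p}.
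\]
\end{lemma}

\begin{proof}
Write the integral as $M'+M''$, where $M'$ collects the jumps of $Z$ of size at most $r$. Both terms are martingales, because $\nu$ is symmetric and $\alpha>1$. By [ND],
\[
\int_{|y|\le r}|y|^2\nu(dy)\le Cr^{2-\alpha},\qquad\int_{|y|>r}|y|^p\nu(dy)\le Cr^{p-\alpha}.
\]
For $1\le p<2$ and a martingale $M$ starting at zero, $\E\sup|M|^p$ is bounded by $C\,\E[M]^{p/2}$ and, if $M$ is square integrable, by $C\,\E\langle M\rangle^{p/2}$ (the Burkholder--Davis--Gundy and Lenglart inequalities, see \cite{LLP}). Here $\langle M'\rangle_s\le Cr^2\bar H^2$, and
\[
\E[M'']_s^{p/2}\le\E\sum_{t<u\le s}|M''_u-M''_{u-}|^p
=\E\int_t^s\!\!\int_{|y|>r}|H_uy|^p\,\nu(dy)\,du\le Cr^p\,\E\bar H^p.\qedhere
\]
\end{proof}

\subsection{Comparison over One Time Step}

For $m\in\N$, let $F^m,\sigma^m$ be the convolutions in $x$ of $F,\sigma$ with a standard mollifier of radius $1/m$. They satisfy [UE] and \eqref{eq:holder} with unchanged constants, their first and second derivatives in $x$ are bounded, and
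\[
\delta_m:=\|F^m-F\|_\infty+\|\sigma^m-\sigma\|_\infty\longrightarrow0.
\]
We write $(E_m)$ for equation \eqref{eq:SDE} with these coefficients, and use the index $\infty$ for the original ones. Constants are independent of $m$ unless they are written $C_m$.

For the rest of this section, fix $m\in\N$, $r\in(0,1]$, times $t\le s\le(t+r^\alpha)\wedge T$, and an $\cF_t$-measurable random vector $\xi$. Let $\theta$ solve the Lipschitz equation
\[
\dot\theta_u=A_u\theta_u+F^m(u,\theta_u),\qquad\theta_t=\xi.
\]
The whole path $\theta$ is $\cF_t$-measurable. For $z\in\R^N$, the \emph{frozen process} $\tilde X^z$ solves
\[
d\tilde X^z_u=\bigl[A_u\tilde X^z_u+F^m(u,\theta_u)\bigr]du+B\sigma^m(u,\theta_u)\,dZ_u,\qquad\tilde X^z_t=\xi+z .
\]
The matrix $\hat A_u=\D_r^{-1}A_u\D_r$ has blocks $r^{\alpha(j-i)}[A_u]_{i,j}$, which vanish for $j<i-1$. Together with Gr\"onwall's lemma, this gives
\begin{equation}\label{eq:scaleA}
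|\hat A_u|\le Cr^{-\alpha},\qquad|\D_r^{-1}\cR_{s,u}\D_r|\le C,\qquad u\in[t,s].
\end{equation}

\begin{prop}[One-step comparison]\label{prop:step}
Suppose that $\ell=m$, or that $\ell=\infty$ and $\delta_m\le r^{a_n}$. Let $\rho(z)\le r$, and let $X$ be any solution of $(E_\ell)$ on $[t,s]$ with $X_t=\xi+z$. Then
\[
\bigl|\E f(X_s)-\E f(\tilde X^z_s)\bigr|\le C\|f\|_\gamma\,r^{\gamma+\kappa},\qquad f\in\cC^\gamma .
\]
\end{prop}

\begin{proof}
Mollifying $f$ does not increase its norm, so we may assume $f\in C^2_b$ and $\|f\|_\gamma\le1$. Put
\begin{gather*}
Y=\D_r^{-1}(X-\theta),\qquad W=\D_r^{-1}(X-\tilde X^z),\\
b_u=F^\ell(u,X_u)-F^m(u,\theta_u),\qquad H_u=\sigma^\ell(u,X_{u-})-\sigma^m(u,\theta_u),
\end{gather*}
and let $\bar Y,\bar W$ be the suprema of $|Y|,|W|$ on $[t,s]$. We claim that
\begin{equation}\label{eq:scaleF}
r^\alpha|\D_r^{-1}b_u|+|(b_u)_1|+|H_u|\le Cr^\varepsilon(1+\bar Y),\qquad u\in(t,s].
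\end{equation}
For $\ell=m$, apply \eqref{eq:holder} with $y=\D_rY$. It bounds $|(b_u)_1|+|H_u|$ by $Cr^{\beta^1}(1+\bar Y)$. For $i\ge2$ it gives
\[
|(b_u)_i|\le C\sum_{j\ge i}r^{a_j\beta^j_i}(1+\bar Y)\le Cr^{a_i-\alpha+\varepsilon}(1+\bar Y),
\]
and the claim follows. For $\ell=\infty$, the left side of \eqref{eq:scaleF} has an additional term of size at most $C(r^{\alpha-a_n}+1)\delta_m\le Cr$, which is harmless.

We have $|Y_t|\le1$, $W_t=0$ and
\begin{align*}
dY_u&=\bigl[\hat A_uY_u+\D_r^{-1}b_u\bigr]du+r^{-1}B\sigma^\ell(u,X_{u-})\,dZ_u,\\
dW_u&=\bigl[\hat A_uW_u+\D_r^{-1}b_u\bigr]du+r^{-1}BH_u\,dZ_u .
\end{align*}
The first term of \eqref{eq:scaleF} is in fact at most $Cr^\varepsilon(1+|Y_u|)$. Since $s-t\le r^\alpha$, \eqref{eq:scaleA} and Gr\"onwall's lemma give, path by path,
\[
\bar Y\le C+\frac Cr\sup_{v\le s}\Bigl|\int_t^v\sigma^\ell(u,X_{u-})\,dZ_u\Bigr|,\qquad
\bar W\le Cr^\varepsilon(1+\bar Y)+\frac Cr\sup_{v\le s}\Bigl|\int_t^vH_u\,dZ_u\Bigr|.
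\]
Lemma \ref{lem:int} yields first $\|\bar Y\|_{L^\gamma}\le C$ and then, with \eqref{eq:scaleF}, $\|\bar W\|_{L^\gamma}\le Cr^\varepsilon$. By \eqref{eq:rho1} and Jensen's inequality,
\begin{equation}\label{eq:YW}
\|\rho(Y_s)\|_{L^\gamma}\le C,\qquad\|\rho(W_s)\|_{L^\gamma}\le Cr^\kappa .
\end{equation}

Now expand $f$ at $X_s$ and replace $\nabla_1f(X_s)$ by $\nabla_1f(\theta_s)$. By Lemma \ref{lem:taylor},
\[
\bigl|f(X_s)-f(\tilde X^z_s)-\nabla_1f(\theta_s)\cdot(X_s-\tilde X^z_s)_1\bigr|
\le Cr^\gamma\bigl[\rho(W_s)^\gamma+\rho(Y_s)^{\gamma-1}\rho(W_s)\bigr].
\]
By \eqref{eq:YW} and H\"older's inequality, the right side has expectation at most $Cr^{\gamma+\kappa}$. For the linear term, write
\[
(X_s-\tilde X^z_s)_1=\int_t^s(A_u\D_rW_u+b_u)_1\,du+\int_t^sH_u\,dZ_u .
\]
The vector $\nabla_1f(\theta_s)$ is bounded and $\cF_t$-measurable, so the stochastic integral contributes nothing to the expectation. The first integral has $L^1$ norm at most $Cr^{\alpha+\varepsilon}\le Cr^{\gamma+\kappa}$.
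\end{proof}

\subsection{Smoothing Effect of the Frozen Process}

The next result is the only place where non-degeneracy is used.

\begin{prop}[Smoothing]\label{prop:smooth}
Let $\xi$ be deterministic, $f\in\cC^\gamma$ and $\phi(z)=\E f(\tilde X^z_s)$. For $\rho(z)\le r/2$,
\begin{enumerate}
\item[(i)] $|\Delta_z\phi(0)|\le C\|f\|_\gamma\,r^\gamma$;
\item[(ii)] $|\Delta_z\phi(0)|\le C\|f\|_\gamma\,r^{\gamma-2}\rho(z)^2$ if $s-t=r^\alpha\le h_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Again assume $f\in C_b^2$ and $\|f\|_\gamma\le1$. By variation of constants, $\tilde X^z_s=\theta_s+\cR_{s,t}z+\D_rS$, where
\[
S=\frac1r\int_t^s\Gamma_u\,dZ_u,\qquad
\Gamma_u=\D_r^{-1}\cR_{s,u}\D_rB\,\sigma^m(u,\theta_u)=\M_{r^\alpha}^{-1}\cR_{s,u}B\,\sigma^m(u,\theta_u).
\]
The matrices $\Gamma_u$ and $\hat\cR=\D_r^{-1}\cR_{s,t}\D_r$ are deterministic, and they are bounded by \eqref{eq:scaleA}. Lemma \ref{lem:int} gives $\|S\|_{L^\gamma}\le C$.

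Let $g(y)=r^{-\gamma}\cT f(\theta_s,\D_ry)$. Then $|g(y)|\le C(1+|y|)^\gamma$ by Lemma \ref{lem:taylor}, and
\[
\phi(z)=\text{const}+\nabla_1f(\theta_s)\cdot(\cR_{s,t}z)_1+r^\gamma G(\D_r^{-1}z),\qquad G(w)=\E g(\hat\cR w+S).
\]
Using \eqref{eq:rho2} for the linear term, we obtain
\[
|\Delta_z\phi(0)|\le C\rho(z)^2+r^\gamma|\Delta_wG(0)|,\qquad w=\D_r^{-1}z,\quad\rho(w)=\rho(z)/r\le\tfrac12.
\]
Since $|G|\le C$ on the unit ball, (i) follows. By \eqref{eq:C2}, (ii) will follow once we show that $|\nabla G|+|\nabla^2G|\le C$ on that ball.

So let $s-t=r^\alpha\le h_0$. Split $S=S'+S''$ into independent parts, where $S'$ collects the jumps of $Z$ smaller than $rr_0$. By the scaling of $\nu_\alpha$, the characteristic function of $S'$ is $e^{-\psi}$, with
\[
\psi(\zeta)=\frac1{s-t}\int_t^s\!\!\int_{|y|<r_0}\bigl[1-\cos(\Gamma_u^*\zeta\cdot y)\bigr]Q(ry)\,\nu_\alpha(dy)\,du .
\]
Differentiating under the integral gives $|\nabla^k\psi(\zeta)|\le C(k)(1+|\zeta|)$ for every $k\ge1$.

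For $|\zeta|\ge1$, keep only the region $|y|\le c/|\zeta|$, where $c$ is so small that $c<r_0$ and $c|\Gamma_u|\le1$. Use $1-\cos x\ge x^2/3$ for $|x|\le1$, and $\int|v\cdot\omega|^2\mu(d\omega)\ge c|v|^2$, which follows from [ND]. Then, by [UE] and \eqref{eq:K},
\[
\psi(\zeta)\ge c|\zeta|^{\alpha-2}\,\frac1{s-t}\int_t^s|\Gamma_u^*\zeta|^2du\ge c|\zeta|^\alpha .
\]
Hence each Schwartz seminorm of $e^{-\psi}$ is bounded by a constant, and the same is true of its inverse Fourier transform $q$, the density of $S'$. In particular $\|S''\|_{L^\gamma}\le\|S\|_{L^\gamma}+\|S'\|_{L^\gamma}\le C$. The required bounds now follow by differentiating
\[
G(w)=\E\int_{\R^N}g(y+S'')\,q(y-\hat\cR w)\,dy.\qedhere
\]
\end{proof}

\section{Well-Posedness of the SDE}\label{sec:wp}

For $m\in\N$, equation $(E_m)$ has Lipschitz coefficients. It therefore has a unique strong solution from any $\cF_t$-measurable initial value, and this solution is Markov. Let $P^m_{t,s}$ denote its transition operators.

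\subsection{Uniform Regularity of the Mollified Equations}

\begin{prop}\label{prop:reg}
For $f\in C^2_b$, $m\in\N$ and $t\le T$, we have $P^m_{t,T}f\in\cC^\gamma$ and $\|P^m_{t,T}f\|_\gamma\le C\|f\|_\gamma$.
\end{prop}

\begin{proof}
Put $f_t=P^m_{t,T}f$ and $L=\sup_{t\le T}\|f_t\|_\gamma$.

\emph{Step 1: $L$ is finite.} Let $X,X',X''$ solve $(E_m)$ from $x$, $x+z$, $x+\D_2z$ at time $t$. Their suprema on $[t,T]$ lie in $L^\gamma$, by Gr\"onwall's lemma and Lemma \ref{lem:int}. Set $U=X'-X$ and $V=X''-2X'+X$, so that $X''=X+2U+V$. Every function $g$ with bounded first and second derivatives satisfies
\begin{equation}\label{eq:second}
|g(X'')-2g(X')+g(X)|\le C_g\bigl(|V|+|U|\wedge|U|^2\bigr)\le C_g\bigl(|V|+|U|^\gamma\bigr).
\end{equation}
This applies to the coefficients of $(E_m)$. Let $\bar U,\bar V$ be the suprema of $|U|,|V|$ over an interval $[v,v+\tau]\subset[t,T]$ with $\tau\le1$. Lemma \ref{lem:int} gives
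\begin{align*}
\|\bar U\|_{L^\gamma}&\le\|U_v\|_{L^\gamma}+C_m\tau^{1/\alpha}\|\bar U\|_{L^\gamma},\\
\E\bar V&\le\E|V_v|+C_m\tau^{1/\alpha}\bigl(\E\bar V+\E\bar U^\gamma\bigr).
\end{align*}
Choose $\tau$ with $C_m\tau^{1/\alpha}\le1/2$ and iterate over finitely many intervals. We get
\[
\|U_T\|_{L^\gamma}\le C_m|z|,\qquad\E|V_T|\le C_m\bigl(|\D_2z-2z|+|z|^\gamma\bigr).
\]
Thus $f_t$ is continuous. By \eqref{eq:second} with $g=f$ and by \eqref{eq:rho2}, $\Delta_zf_t(x)=O(\rho(z)^\gamma)$ for $\rho(z)\le1$, uniformly in $t$ and $x$. Since $|f_t|\le\|f\|_\infty$, it follows that $L<\infty$.

\emph{Step 2: absorption.} Let $\lambda\in(0,1/2]$ and $r_1\in(0,h_0^{1/\alpha}]$, to be chosen below. Given $t\le T$, $x$ and $z\ne0$, put $r=\rho(z)/\lambda$. If $r>r_1$, then
\[
|\Delta_zf_t(x)|\le4\|f\|_\infty\le4(\lambda r_1)^{-\gamma}\|f\|_\gamma\,\rho(z)^\gamma .
\]
If $r\le r_1$, let $s=(t+r^\alpha)\wedge T$, freeze at $\xi=x$, and put $\phi(z')=\E f_s(\tilde X^{z'}_s)$. Since $f_t=P^m_{t,s}f_s$, Proposition \ref{prop:step} at the three points $z'=0,\,z,\,\D_2z$ gives
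\[
|\Delta_zf_t(x)|\le|\Delta_z\phi(0)|+CLr^{\gamma+\kappa}.
\]
If $s=T$, then $f_s=f$ and Proposition \ref{prop:smooth}(i) bounds $|\Delta_z\phi(0)|$ by $C\|f\|_\gamma r^\gamma$. If $s<T$, part (ii) bounds it by $CL\lambda^2r^\gamma$. Dividing by $\rho(z)^\gamma=\lambda^\gamma r^\gamma$ and collecting the cases, we find
\[
L\le C\bigl(\lambda^{2-\gamma}+\lambda^{-\gamma}r_1^\kappa\bigr)L+C(\lambda r_1)^{-\gamma}\|f\|_\gamma .
\]
Choose $\lambda$, and then $r_1$, so that the coefficient of $L$ on the right is at most $1/2$. Neither choice depends on $m$. As $L$ is finite, the result follows.
\end{proof}

\subsection{Proof of Uniqueness}

Let $X$ be any weak solution with initial condition $(t,\pi)$. Let $t\le s<T$ and $f\in C^2_b$. We claim that
\begin{equation}\label{eq:limit}
\E f(X_T)=\lim_{m\to\infty}\E\,P^m_{s,T}f(X_s).
\end{equation}
Divide $[s,T]$ into $k$ intervals $[t_j,t_{j+1}]$ of length $r^\alpha=(T-s)/k\le1$. Take any $m$ with $\delta_m\le r^{a_n}$, and put $f_j=P^m_{t_j,T}f$.

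On $[t_j,t_{j+1}]$, let $X'$ solve $(E_m)$ with the same noise and with $X'_{t_j}=X_{t_j}$. Then $\E f_{j+1}(X'_{t_{j+1}})=\E f_j(X_{t_j})$. Proposition \ref{prop:step}, with $\xi=X_{t_j}$ and $z=0$, compares both $X$ and $X'$ with the same frozen process. Together with Proposition \ref{prop:reg}, it gives
\[
\bigl|\E f_{j+1}(X_{t_{j+1}})-\E f_j(X_{t_j})\bigr|\le C\|f\|_\gamma\,r^{\gamma+\kappa}.
\]
Summing over $j$,
\[
\limsup_{m\to\infty}\bigl|\E f(X_T)-\E\,P^m_{s,T}f(X_s)\bigr|\le C\|f\|_\gamma\,r^{\gamma+\kappa-\alpha}.
\]
By \eqref{eq:gamma}, the right side tends to zero as $k\to\infty$. This proves \eqref{eq:limit}.

If $\Lambda\in\cF_s$ has positive probability, then $(X_u)_{u\ge s}$ is still a weak solution under $\Prob(\cdot\mid\Lambda)$. Therefore
\[
\E\bigl[\mathbf 1_\Lambda f(X_T)\bigr]=\lim_{m\to\infty}\E\bigl[\mathbf 1_\Lambda P^m_{s,T}f(X_s)\bigr].
\]
For $t=s_0<\dots<s_l=s<T$, this shows that the law of $(X_{s_0},\dots,X_{s_l})$ determines that of $(X_{s_0},\dots,X_{s_l},X_T)$. Since $T$ is arbitrary, induction shows that $\pi$ determines all finite-dimensional distributions. \qed

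\subsection{Proof of Existence}

Let $X^m$ solve $(E_m)$ with $X^m_t\sim\pi$, and put $M^m=\int_t^\cdot\sigma^m(u,X^m_{u-})\,dZ_u$. By Lemma \ref{lem:int}, $\E\sup_{[t,T]}|M^m|\le C$. The same lemma, applied after a bounded stopping time $\tau$, gives $\E|M^m_{\tau+h}-M^m_\tau|\le Ch^{1/\alpha}$. The drifts have linear growth uniformly in $m$, so
\[
\sup_{[t,T]}|X^m|\le C\Bigl(1+|X^m_t|+\sup_{[t,T]}|M^m|\Bigr).
\]
Thus these suprema are tight, and $X^m_{\tau+h}-X^m_\tau\to0$ in probability as $h\to0$, uniformly in $m$ and $\tau\le T$. By Aldous' criterion \cite{Ald}, a subsequence converges in law in the Skorokhod space to a process $X$, and $X_t\sim\pi$.

For $\varphi\in C^2_c(\R^{1+N})$ and $m\le\infty$, put
\begin{multline*}
\mathcal L^m\varphi(u,x)=\partial_u\varphi+\bigl(A_ux+F^m(u,x)\bigr)\cdot\nabla\varphi\\
+\int\bigl[\varphi(u,x+B\sigma^m(u,x)y)-\varphi(u,x)-\nabla\varphi(u,x)\cdot B\sigma^m(u,x)y\bigr]\nu(dy).
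\end{multline*}
Since $\int|y|\wedge|y|^2\,\nu(dy)<\infty$, these functions are bounded and continuous in $x$, and $\mathcal L^m\varphi\to\mathcal L^\infty\varphi$ uniformly. Hence the martingale property of $\varphi(s,X^m_s)-\int_t^s\mathcal L^m\varphi(u,X^m_u)\,du$ passes to the limit, and $(s,X_s)$ solves the martingale problem for $\mathcal L^\infty$.

Finally, we use the following theorem of Kurtz \cite{Kur}. For a jump SDE with locally bounded Borel coefficients whose generator maps $C^2_c$ to bounded functions, every c\`adl\`ag solution of the martingale problem has the law of a weak solution. This gives existence and completes the proof of Theorem \ref{thm:main}. \qed

\section{A Counter-example with an Oscillating Block}\label{sec:counter}

This section is not used in the proof of the theorem. It shows that \eqref{eq:K} cannot be replaced by a pointwise bound on the blocks $[A_t]_{i,i-1}$, because fast oscillations can prevent the noise from propagating. Like the examples in \cite{CdR,CM,MM}, ours is a perturbation of Peano's equation.

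\begin{prop}
Let $d=1$ and $\beta\in(0,1)$, and let $Z$ satisfy \textup{[ND]}. There is a Borel function $\chi\colon[0,\infty)\to\{-1,1\}$ such that uniqueness in law fails for
\[
dX^1_t=dZ_t,\qquad dX^2_t=\bigl[\chi_tX^1_t+\operatorname{sgn}(X^2_t)|X^2_t|^\beta\bigr]dt,\qquad X_0=0 .
\]
\end{prop}

\begin{proof}
Let $k=1/(1-\beta)$. For $j\ge0$, cut $(2^{-j-1},2^{-j}]$ into an even number of equal intervals of length at most $2^{-(j+1)k}$, and let $\chi$ alternate in sign on them. Elsewhere put $\chi=1$. Then $p(t)=\int_0^t\chi_u\,du$ satisfies $|p(t)|\le t^k$. By Lemma \ref{lem:int}, the process
\[
I_t=\int_0^t\chi_uZ_u\,du=p(t)Z_t-\int_0^tp(u)\,dZ_u
\]
satisfies $\E\sup_{u\le t}|I_u|\le Ct^{k+1/\alpha}$. Hence $\sum_j2^{jk}\sup_{u\le2^{-j}}|I_u|$ is almost surely finite, and $I_t=o(t^k)$ as $t\to0$.

Put $g(x)=\operatorname{sgn}(x)|x|^\beta$. Let $V^+$ and $V^-$ be the maximal and minimal solutions of $\dot V_t=g(V_t+I_t)$, $V_0=0$. They are adapted, being monotone limits of the solutions for Lipschitz approximations of $g$ from above and below. Thus both processes $(Z,V^\pm+I)$ solve the SDE.

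Choose $c>0$ with $ck\le(c/2)^\beta$. On a random interval $[0,\tau]$ with $\tau>0$, we have $|I_t|\le ct^k/2$. Since $k-1=k\beta$, the function $ct^k$ is a subsolution there and $-ct^k$ is a supersolution. Therefore $V^++I>0>V^-+I$ on $(0,\tau]$, and the two laws differ.
\end{proof}

\appendix
\section{Appendix: The Uniform Rank Condition}

\begin{lemma}\label{lem:rank}
Let $A$ be bounded, with $[A_t]_{i,j}=0$ for $j<i-1$. Suppose that there is $c>0$ such that, for all sufficiently short intervals $J\subset[0,T]$,
\begin{equation}\label{eq:average}
\Bigl|\frac1{|J|}\int_J[A_u]_{i,i-1}^*\,w\,du\Bigr|\ge c|w|,\qquad w\in\R^{d_i},\quad2\le i\le n .
\end{equation}
Then \eqref{eq:K} holds. In particular, it holds if each block $[A_t]_{i,i-1}$ is continuous in $t$ and has rank $d_i$, or takes its values in a closed convex set of matrices of rank $d_i$.
\end{lemma}

\begin{proof}
In the two particular cases, \eqref{eq:average} follows from compactness together with uniform continuity or convexity, respectively.

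Let $|\zeta|=1$, $h\le1$ and $y(v)=(\M_h^{-1}\cR_{t+h,t+hv}\M_h)^*\zeta$ for $v\in[0,1]$. Since $\M_hB=B$, the left side of \eqref{eq:K} equals $\int_0^1|y_1(v)|^2dv$. We have $y(1)=\zeta$ and $\dot y=-(h\M_h^{-1}A_{t+hv}\M_h)^*y$. The matrix in parentheses has blocks $h^{1+j-i}[A_{t+hv}]_{i,j}$. Hence $|y|+|\dot y|\le C$ and
\[
\dot y_{i-1}(v)=-[A_{t+hv}]_{i,i-1}^*\,y_i(v)+O(h),\qquad2\le i\le n .
\]
Let $m_i=\max|y_i|$. Integrate this identity over an interval of length $\delta\le1$ containing a point where $|y_i|=m_i$. For small $h$, \eqref{eq:average} gives
\[
c\,\delta\,m_i\le2m_{i-1}+C\delta(\delta+h).
\]
Optimizing in $\delta$, we get $m_i+h\le C(m_{i-1}+h)^{1/2}$. By iteration,
\[
1=|y(1)|\le\sum_im_i\le C(m_1+h)^{2^{1-n}}.
\]
So $m_1\ge c$ when $h$ is small enough. As $|\dot y_1|\le C$, it follows that $\int_0^1|y_1|^2\ge c$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Ald} D.~Aldous. Stopping times and tightness. \emph{Ann. Probab.} 6 (1978), 335--340.

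\bibitem{BP} R.~F.~Bass and E.~Perkins. A new technique for proving uniqueness for martingale problems. \emph{Ast\'erisque} 327 (2009), 47--53.

\bibitem{Cam} S.~Campanato. Equazioni ellittiche del II ordine e spazi $\mathcal L^{(2,\lambda)}$. \emph{Ann. Mat. Pura Appl.} 69 (1965), 321--381.

\bibitem{CdR} P.-\'E.~Chaudru de Raynal. Weak regularization by stochastic drift: result and counter example. \emph{Discrete Contin. Dyn. Syst.} 38 (2018), 1269--1291.

\bibitem{CM} P.-\'E.~Chaudru de Raynal and S.~Menozzi. Regularization effects of a noise propagating through a chain of differential equations: an almost sharp result. \emph{Trans. Amer. Math. Soc.} 375 (2022), 1--45. arXiv:1710.03620.

\bibitem{DF} A.~Debussche and N.~Fournier. Existence of densities for stable-like driven SDE's with H\"older continuous coefficients. \emph{J. Funct. Anal.} 264 (2013), 1757--1778.

\bibitem{DM} F.~Delarue and S.~Menozzi. Density estimates for a random noise propagating through a chain of differential equations. \emph{J. Funct. Anal.} 259 (2010), 1577--1630.

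\bibitem{FP} N.~Fournier and J.~Printems. Absolute continuity for some one-dimensional processes. \emph{Bernoulli} 16 (2010), 343--360.

\bibitem{FJR} M.~Friesen, P.~Jin and B.~R\"udiger. Existence of densities for stochastic differential equations driven by L\'evy processes with anisotropic jumps. arXiv:1810.07504.

\bibitem{HWZ} Z.~Hao, M.~Wu and X.~Zhang. Schauder estimates for nonlocal kinetic equations and applications. \emph{J. Math. Pures Appl.} 140 (2020), 139--184. arXiv:1903.09967.

\bibitem{HM} L.~Huang and S.~Menozzi. A parametrix approach for some degenerate stable driven SDEs. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 1925--1975.

\bibitem{KP} N.~V.~Krylov and E.~Priola. Elliptic and parabolic second-order PDEs with growing coefficients. \emph{Comm. Partial Differential Equations} 35 (2010), 1--22.

\bibitem{Kur} T.~G.~Kurtz. Equivalence of stochastic equations and martingale problems. In \emph{Stochastic Analysis 2010}, Springer, 2011, 113--130.

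\bibitem{LLP} E.~Lenglart, D.~L\'epingle and M.~Pratelli. Pr\'esentation unifi\'ee de certaines in\'egalit\'es de la th\'eorie des martingales. In \emph{S\'eminaire de Probabilit\'es XIV}, Lecture Notes in Math. 784, Springer, 1980, 26--48.

\bibitem{Loh} A.~Loher. Quantitative Schauder estimates for hypoelliptic equations. arXiv:2305.00463.

\bibitem{Mar} L.~Marino. Schauder estimates for degenerate stable Kolmogorov equations. \emph{Bull. Sci. Math.} 162 (2020), 102885. arXiv:1910.03653.

\bibitem{MM} L.~Marino and S.~Menozzi. Weak well-posedness for a class of degenerate L\'evy-driven SDEs with H\"older continuous coefficients. \emph{Stochastic Process. Appl.} 162 (2023), 106--170. arXiv:2107.04325.

\bibitem{Rom} M.~Romito. A simple method for the existence of a density for stochastic evolutions with rough coefficients. \emph{Electron. J. Probab.} 23 (2018). arXiv:1707.05042.

\end{thebibliography}
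\end{document}
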